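# Extending Kan fibrations by a formula: a short construction of the Kan–Quillen model structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit, functorial formula that extends a Kan fibration over a horn to a Kan fibration over the whole simplex. Its verification uses only the fact that certain finite complexes are cones. This yields a short proof of the existence of the Kan–Quillen model structure. The proof uses no topology, minimal fibrations, subdivision, equivalence extension or Frobenius property. A separate final section recovers the description of the weak equivalences by $\mathrm{Ex}^\infty$, through a short proof of Moss's theorem that $X\to\mathrm{Ex}\,X$ is strong anodyne.

## 1. Introduction

A map of simplicial sets is *strong anodyne* if it is a transfinite composite of pushouts of coproducts of horn inclusions. It is *anodyne* if it is a retract of such a map. A *Kan fibration* has the right lifting property against horn inclusions, and a *trivial fibration* has it against all monomorphisms.

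Write $[A,K]$ for the set of simplicial homotopy classes of maps $A\to K$. Let $\mathcal W$ be the class of maps $A\to B$ such that $[B,K]\to[A,K]$ is bijective for every Kan complex $K$.

**Theorem A** (Quillen). *The monomorphisms, the Kan fibrations and $\mathcal W$ are the cofibrations, fibrations and weak equivalences of a model structure on simplicial sets. The monomorphisms in $\mathcal W$ are exactly the anodyne maps. The Kan fibrations in $\mathcal W$ are exactly the trivial fibrations.*

**Theorem B** (Kan, Moss). *For every simplicial set $X$, the map $X\to \mathrm{Ex}\,X$ is strong anodyne. A map $f$ lies in $\mathcal W$ if and only if $\mathrm{Ex}^\infty f$ is a simplicial homotopy equivalence.*

Together these give the main theorem of Moss [Mo], with all five classes of maps exactly as he defines them. Our proofs of Theorems A and B are independent of each other.

### Previous proofs

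The difficulty in Theorem A is to handle Kan fibrations whose base is not a Kan complex. The proofs I know do this in one of three ways.

1. **Minimal fibrations.** One proves that minimal models exist and that minimal fibrations are fibre bundles. This is the method of Quillen [Qu], Joyal–Tierney [JT1] and Kihara [Ki]. Goerss–Jardine [GJ] combine it with geometric realization.

2. **Subdivision.** One proves that $\mathrm{Ex}$ preserves Kan fibrations, that $\mathrm{Ex}^\infty X$ is a Kan complex, and that $X\to\mathrm{Ex}\,X$ is a weak equivalence. This is the method of Cisinski [Ci], Moss [Mo], Henry [He], and the first proof of Gambino–Sattler–Szumiło [GSS].

3. **Equivalence extension.** Sattler [Sa], and the second proof in [GSS], avoid both of these theories. This is the most elementary previous approach that I know. It develops fibrewise homotopy equivalences and proves that they extend along monomorphisms, following Voevodsky (see [KL]) and the glueing construction of [CCHM]. It deduces that fibrations extend along anodyne maps. It then combines this with the Frobenius property [GS], that anodyne maps are stable under pullback along fibrations.

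### What is new

It is known that a Kan fibration over a horn extends to the simplex. This has been proved by each of the three methods: see [KL], [Lu] and [Sa] respectively. The idea of deducing the model structure from an extension property is also known [JT1, Sa].

What is new, to my knowledge, is the direct proof of the extension property in Section 3. We write the extension down and fill its horns. The theory needed in each of the three methods is replaced by one finite poset and two lemmas of a few lines each. Sections 2–4 contain the whole proof of Theorem A. Beyond the elementary theory of simplicial sets, they quote only the small object argument.

Section 5 proves Theorem B. The filtration and pairing used there are due to Moss. Only the verification is new: it replaces his nine identities by the ordinary simplicial identities and three observations.

We work classically, and we do not aim at the constructive results of [He, GSS] or the axiomatic generality of [Sa].

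## 2. Standard preliminaries

We identify a poset with its nerve. We write $P\star Q$ for the poset obtained by placing $Q$ above $P$.

By the small object argument [Qu, II.3], the pairs (anodyne maps, Kan fibrations) and (monomorphisms, trivial fibrations) are weak factorization systems. In particular, a map is anodyne if and only if it has the left lifting property against all Kan fibrations.

We also use the following basic fact of Gabriel and Zisman [GZ, IV.2].

**(P)** *If $u\colon A\subseteq B$ and $v\colon C\subseteq D$ are inclusions and one of them is anodyne, then so is*
$$u\,\square\, v\colon\ A\times D\,\cup\, B\times C\ \subseteq\ B\times D .$$

For completeness we recall the usual proof. When one variable is fixed, the maps in the other variable for which $u\,\square\,v$ is anodyne are closed under coproducts, pushouts, transfinite composites and retracts.

First let $v$ be an endpoint inclusion $\varepsilon_e\colon\{e\}\subseteq\Delta^1$. We may assume that $u$ is $\partial\Delta^n\subseteq\Delta^n$. For $e=0$, attach the simplices
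$$(0,0)<\dots<(i,0)<(i,1)<\dots<(n,1)$$
in the order $i=n,\dots,0$, each along its $i$-th horn. The case $e=1$ is symmetric.

In general we may assume that $u$ is $\Lambda^n_k\subseteq\Delta^n$. If $k<n$, then $u$ is a retract of $u\,\square\,\varepsilon_0$, with section $a\mapsto(a,1)$ and retraction $(a,1)\mapsto a$, $(a,0)\mapsto\min(a,k)$. Symmetrically, if $k=n$, it is a retract of $u\,\square\,\varepsilon_1$. So $u\,\square\,v$ is a retract of $(u\,\square\,v)\,\square\,\varepsilon_e$, which is anodyne by the first case. ∎

By (P), if $K$ is a Kan complex then so is $K^A$. Hence two maps in the same class of $[A,K]$ are joined by a single homotopy $A\times\Delta^1\to K$, in either direction.

## 3. Extending a fibration over a horn

We need two well-known lemmas.

**Lemma 1** (cancellation). *Let $A\subseteq B\subseteq C$. If $A\subseteq B$ and $A\subseteq C$ are anodyne, then so is $B\subseteq C$.*

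*Proof.* Let $X\to Y$ be a Kan fibration, let $g\colon C\to Y$ be a map, and let $f\colon B\to X$ lift $g|_B$. Extend $f|_A$ to a lift $h\colon C\to X$ of $g$.

By (P) for $A\subseteq B$ and $\partial\Delta^1\subseteq\Delta^1$, there is a homotopy from $h|_B$ to $f$ that is constant on $A$ and lies over the constant homotopy of $g|_B$. By (P) for $B\subseteq C$ and $\{0\}\subseteq\Delta^1$, it extends to a homotopy that starts at $h$ and lies over the constant homotopy of $g$. The end of this homotopy is a lift of $g$ extending $f$. ∎

A subcomplex $K$ of a finite poset is determined by the nonempty chains it contains. Call $K$ a *cone* if it has a vertex $v$ such that $c\cup\{v\}$ is a chain of $K$ whenever $c$ is.

**Lemma 2.** *The inclusion of any vertex $w$ into a cone $K$ is anodyne.*

*Proof.* If $w\ne v$, first attach the edge $\{v,w\}$ along the horn $\{w\}$. The remaining chains come in pairs $c,\ c\cup\{v\}$ with $v\notin c$. Attach these pairs in order of increasing $|c|$. At each step, $c$ is the only missing proper face of $c\cup\{v\}$, so the step fills a horn. ∎

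### The construction

Fix a horn $\Lambda=\Lambda^n_k\subseteq\Delta^n$, with $n\ge 1$, and put $I=[n]\setminus\{k\}$. A simplex $\sigma\colon[m]\to[n]$ of $\Delta^n$ lies in $\Lambda$ exactly when it misses an element of $I$. Consider the poset of sections of $\sigma$ over $I$, with the product order:
$$T(\sigma)=\prod_{i\in I}\sigma^{-1}(i).$$
It is empty if $\sigma$ lies in $\Lambda$, and otherwise it has a least element.

Insert this poset into $[m]$ at height $k$:
$$V(\sigma)=\{a\in[m]:\sigma(a)\le k\}\ \star\ T(\sigma)\ \star\ \{a\in[m]:\sigma(a)>k\}.$$
Let $\pi_\sigma\colon V(\sigma)\to[n]$ be the monotone map that equals $\sigma$ on $[m]$ and is constant with value $k$ on $T(\sigma)$. Define a subcomplex of the nerve of $V(\sigma)$ by
$$L(\sigma)=\pi_\sigma^{-1}(\Lambda).$$
We regard it as a simplicial set over $\Lambda$.

A monotone map $\alpha\colon[l]\to[m]$ induces a monotone map $V(\sigma\alpha)\to V(\sigma)$ over $[n]$. It sends $a\in[l]$ to $\alpha(a)$ and a section $s$ to $\alpha\circ s$. This gives maps $L(\sigma\alpha)\to L(\sigma)$ over $\Lambda$, compatible with identities and composition.

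For any map $p\colon X\to\Lambda$ we can therefore define a simplicial set $E$ over $\Delta^n$ by
$$\boxed{\ \{\text{simplices of }E\text{ over }\sigma\}=\{\text{maps }L(\sigma)\to X\text{ over }\Lambda\},\ }$$
with simplicial operators acting by precomposition.

For example, let $\Lambda=\Lambda^2_1$ and let $\sigma$ be the missing edge $02$. Then $T(\sigma)$ is a point and $L(\sigma)\cong\Lambda^2_1$. So an edge of $E$ over $02$ is a composable pair of edges of $X$ over $01$ and $12$.

**Theorem 3.** *The restriction of $E\to\Delta^n$ to $\Lambda$ is $p$. If $p$ is a Kan fibration, then so is $E\to\Delta^n$.*

*Proof.* If $\sigma$ lies in $\Lambda$, then $T(\sigma)$ is empty, and $L(\sigma)\to\Lambda$ is just $\sigma\colon\Delta^m\to\Lambda$. This proves the first claim.

*Step 1: every $L(\sigma)$ is a cone.* If $\sigma$ lies in $\Lambda$, then $L(\sigma)$ is a simplex. Otherwise let $v$ be the least element of $T(\sigma)$. It is comparable with every element of $V(\sigma)$, and it lies over $k$. Adding $k$ to a face of $\Lambda$ gives a face of $\Lambda$. So adding $v$ to a chain of $L(\sigma)$ gives a chain of $L(\sigma)$.

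*Step 2: translating the horn-filling problem.* Fix $\sigma\colon[m]\to[n]$ with $m\ge1$, and fix $j\in[m]$. For $j\in S\subseteq[m]$, put $L_S=L(\sigma|_S)$. This is the subcomplex of $L(\sigma)$ whose chains involve only elements of $S$ and sections with values in $S$. Hence
$$L_S\cap L_{S'}=L_{S\cap S'}.\tag{1}$$

A lift of $\sigma|_{\Lambda^m_j}$ to $E$ is a family of maps $L_{[m]\setminus\{a\}}\to X$ over $\Lambda$, for $a\ne j$, which agree pairwise on the subcomplexes $L_{[m]\setminus\{a,b\}}$. By (1), this is the same as a single map over $\Lambda$
$$U=\bigcup_{a\neq j}L_{[m]\setminus\{a\}}\longrightarrow X.$$
A filler over $\sigma$ is an extension of this map to $L(\sigma)$, over $\Lambda$. So it suffices to prove that $U\subseteq L(\sigma)$ is anodyne.

*Step 3: $U\subseteq L(\sigma)$ is anodyne.* Let $w$ be a vertex of the cone $L_{\{j\}}$. We claim that
$$\{w\}\subseteq L_{S_1}\cup\dots\cup L_{S_r}$$
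is anodyne for all $r\ge1$ and all subsets $S_1,\dots,S_r$ of $[m]$ containing $j$. For $r=1$ this follows from Step 1 and Lemma 2.

For $r>1$, put $M=L_{S_1}\cup\dots\cup L_{S_{r-1}}$. By (1), $M\cap L_{S_r}$ is also a union of $r-1$ complexes of this kind. By induction, the inclusions of $\{w\}$ into $M$, into $M\cap L_{S_r}$ and into $L_{S_r}$ are anodyne. By Lemma 1, $M\cap L_{S_r}\subseteq L_{S_r}$ is anodyne, and hence so is its pushout $M\subseteq M\cup L_{S_r}$. Composing with $\{w\}\subseteq M$ proves the claim.

In particular, $\{w\}\subseteq U$ and $\{w\}\subseteq L(\sigma)$ are anodyne. By Lemma 1, so is $U\subseteq L(\sigma)$. ∎

Induction by cancellation, as in Step 3, is a device of Joyal and Tierney [JT2]; see also [St].

If $T(\sigma)$ is omitted from the construction, the formula gives the pushforward of $X$ along $\Lambda\subseteq\Delta^n$. This is the standard way to extend *trivial* fibrations ("Joyal's trick", see [Sa]), but it does not preserve Kan fibrations. Inserting $T(\sigma)$ repairs this. It makes each $L(\sigma)$ a cone, changes nothing over $\Lambda$, and preserves (1).

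## 4. The model structure

**Corollary 4.** *Every Kan fibration $p\colon X\to Y$ is a pullback of a Kan fibration whose base is a Kan complex.*

*Proof.* Form $Y^+$ by attaching a simplex $\Delta_h$ to $Y$ along every horn $h\colon\Lambda_h\to Y$. Theorem 3 extends $h^*X\to\Lambda_h$ to a Kan fibration $E_h\to\Delta_h$. Form $X^+$ by attaching each $E_h$ to $X$ along $h^*X\to X$.

In each degree, $Y^+$ is the disjoint union of $Y$ and the sets $\Delta_h\setminus\Lambda_h$. Likewise $X^+$ is the disjoint union of $X$ and the parts of the $E_h$ lying over these sets. So $X^+\to Y^+$ pulls back to $X$ over $Y$, and to $E_h$ over $\Delta_h$. Every simplex of $Y^+$ factors through $Y$ or through some $\Delta_h$. Therefore $X^+\to Y^+$ is a Kan fibration.

Iterate this countably many times and take the union $X'\to Y'$. It restricts to $p$ over $Y$. Horns and simplices factor through finite stages, so $X'\to Y'$ is a Kan fibration and $Y'$ is a Kan complex. ∎

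**Proposition 5.** *Every monomorphism $i\colon A\to B$ in $\mathcal W$ is anodyne.*

*Proof.* Let $p\colon X\to Y$ be a Kan fibration, and let $a\colon A\to X$ and $b\colon B\to Y$ satisfy $pa=bi$. We must find a lift of $b$ extending $a$. Right lifting properties pass to pullbacks, so by Corollary 4 we may assume that $Y$ is a Kan complex.

Choose an anodyne map $u\colon A\to K$ with $K$ a Kan complex. Since $[B,K]\to[A,K]$ is surjective, there is a map $r\colon B\to K$ with $ri$ homotopic to $u$. Extending this homotopy over $B$ by (P), we may arrange that $ri=u$.

Choose $c\colon K\to Y$ with $cu=bi$. Then $cr$ and $b$ agree on $A$. Since $[B,Y]\to[A,Y]$ is injective, there is a homotopy $h\colon B\times\Delta^1\to Y$ from $cr$ to $b$. Now lift three times against $p$.

1. By (P), lift $h|_{A\times\Delta^1}$ to a homotopy $H$ that ends at $a$. Its start $H_0$ lies over $cri=cu$.
2. Since $u$ is anodyne, lift $c$ to a map $g\colon K\to X$ with $gu=H_0$. Then $gr$ lies over $cr$ and restricts to $H_0$ on $A$.
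3. By (P), lift $h$ to a homotopy that extends $H$ and starts at $gr$.

The end of the last homotopy lies over $b$ and extends $a$. ∎

**Proof of Theorem A.** Simplicial sets have all limits and colimits. The class $\mathcal W$ satisfies two-out-of-three and is closed under retracts, because bijections have these properties. Given the two weak factorization systems of Section 2, it remains to prove the last two sentences of the theorem.

Let $A\subseteq B$ be anodyne and let $K$ be a Kan complex. Every map $A\to K$ extends to $B$. By (P), a homotopy between the restrictions of two maps $B\to K$ extends to a homotopy between those maps. So anodyne maps are monomorphisms in $\mathcal W$. Proposition 5 is the converse.

A trivial fibration $p\colon X\to Y$ is a Kan fibration and has a section $s$. Lifting against $X\times\partial\Delta^1\subseteq X\times\Delta^1$ gives a homotopy from $sp$ to the identity. So $p\in\mathcal W$.

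Conversely, let $p$ be a Kan fibration in $\mathcal W$. Factor it as $p=qi$, with $i$ a monomorphism and $q$ a trivial fibration. Then $i\in\mathcal W$ by two-out-of-three, so $i$ is anodyne by Proposition 5. Lifting $i$ against $p$ exhibits $p$ as a retract of $q$. So $p$ is a trivial fibration. ∎

**Remark.** As in [Mo], the axiom of choice can be avoided by requiring fibrations to come with chosen fillers. The constructions of $E$ and $X^+$ involve no choices. The proof of Theorem 3 computes fillers for $E$ from those for $X$. Finally, each simplex of $Y^+$ outside $Y$ comes from a unique simplex of a unique $\Delta_h$.

## 5. The description by $\mathrm{Ex}^\infty$

This section proves Theorem B. It is not used in the proof of Theorem A.

Let $P[n]=\mathrm{sd}\,\Delta^n$ be the poset of nonempty subsets of $[n]$. Recall that $(\mathrm{Ex}\,X)_n$ is the set of maps $P[n]\to X$, and that $\mathrm{Ex}$ is right adjoint to $\mathrm{sd}$. The map $X\to\mathrm{Ex}\,X$ is induced by $\max\colon P[n]\to[n]$. The colimit of $X\to\mathrm{Ex}\,X\to\mathrm{Ex}^2X\to\cdots$ is $\mathrm{Ex}^\infty X$.

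### Levels

For $0\le k\le n$, put
$$D^k_n=P[k]\star\{k+1<\dots<n\},$$
and call $\{k+1<\dots<n\}$ its *tail*. Define $q^k\colon P[n]\to D^k_n$ by $q^k(S)=S$ if $S\subseteq[k]$, and $q^k(S)=\max S$ otherwise. This map is monotone. It has a monotone section, which fixes $P[k]$ and sends a tail element $i$ to $[i]$.

Let $J^k_n$ be the set of $n$-simplices of $\mathrm{Ex}\,X$ that factor through $q^k$. The factorization is unique, so we regard them as maps $D^k_n\to X$. We have
$$X_n=J^0_n\subseteq J^1_n\subseteq\dots\subseteq J^n_n=(\mathrm{Ex}\,X)_n.$$
The *level* of a simplex is the least $k$ for which it lies in $J^k$.

For $i>k$, the operators $d_i$ and $s_i$ preserve $J^k$. They act by deleting and repeating the tail element $i$.

Let $t=t_k\colon J^k_n\to J^k_{n+1}$ be the operator that repeats the top element $[k]$ of $P[k]$. Explicitly, it is precomposition with the map $D^k_{n+1}\to D^k_n$ that fixes $P[k]$, sends $k+1$ to $[k]$, and sends $i$ to $i-1$ for $i>k+1$.

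All these operators act only on the chain $[k]<k+1<\dots<n$, where they are ordinary faces and degeneracies. So the simplicial identities give, on $J^k$ and for $i>k$,
$$d_{k+1}t=1,\qquad d_{i+1}t=td_i,\qquad ts_i=s_{i+1}t,\qquad tt=s_{k+1}t.\tag{2}$$

**Lemma 6.** *Let $k\ge1$ and $x\in J^k_n$.*

(a) *If $i\le k$, then $d_ix\in J^{k-1}$.*

(b) *If $x\in J^{k-1}$, then $tx=s_kx$.*

(c) *If $x$ is degenerate, then so is $tx$.*

*Proof.* (a) Let $\delta^i\colon[n-1]\to[n]$ be the coface map. If $\max S\ge k$, then $q^k(\delta^iS)=\max S+1$. So $q^k(\delta^iS)$ depends only on $q^{k-1}(S)$.

(b) The quotient map $D^k_n\to D^{k-1}_n$ sends $[k]$ to the tail element $k$. So for $x\in J^{k-1}$, repeating $[k]$ is the same as repeating $k$.

(c) Write $x=s_iz$, so that $z=d_ix$. If $i>k$, then $z\in J^k$ and (2) applies. If $i\le k$, then $z\in J^{k-1}$ by (a). When $i=k$, this gives $x=s_kz\in J^{k-1}$, and (b) applies. When $i<k$, the $i$-th codegeneracy induces a map $D^k_n\to D^{k-1}_{n-1}$. It sends $P[k]$ to $P[k-1]$, preserving the top element, and shifts the tail down by one. Hence $t_kx=s_it_{k-1}z$. ∎

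### The pairing

Call a nondegenerate simplex of level $k\ge1$ *upper* if it lies in $t_k(J^k)$, and *lower* otherwise. We show that $t=t_k$ is a bijection from the lower simplices of level $k$ to the upper ones. It is injective because $d_{k+1}t=1$.

Suppose that $x\in J^k$ and that $tx$ is nondegenerate. Then $x$ has level $k$ by (b), and it is nondegenerate by (c). It is not in $t(J^k)$, because $tt=s_{k+1}t$. So $x$ is lower.

Conversely, let $x$ be lower of level $k$. By (a) and (2),
$$d_{k+1}tx=x,\qquad d_itx\in J^{k-1}\cup t(J^k)\quad\text{for } i\neq k+1.\tag{3}$$
Thus $x$ occurs exactly once among the faces $d_itx$. A nondegenerate codimension-one face of a degenerate simplex $s_iz$ must equal $z$, and so occurs twice. Hence $tx$ is nondegenerate. It has level $k$, because $d_{k+1}$ preserves $J^{k-1}$. So $tx$ is upper.

### Proof of Theorem B

Order the pairs $(n,k)$ with $1\le k\le n$ lexicographically. Starting from $X$, at stage $(n,k)$ adjoin $x$ and $t_kx$ for every lower $n$-simplex $x$ of level $k$. This lists each nondegenerate simplex of $\mathrm{Ex}\,X$ outside $X$ exactly once.

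Before stage $(n,k)$, the following simplices are already present:

- all simplices of dimension less than $n$, and hence all degenerate $n$-simplices;
- all upper $n$-simplices;
- all $n$-simplices of level less than $k$.

By (3), $x$ is therefore the only missing proper face of $t_kx$. So the stage is a pushout of a coproduct of copies of $\Lambda^{n+1}_{k+1}\subseteq\Delta^{n+1}$. Hence $X\to\mathrm{Ex}\,X$ is strong anodyne, and so is $X\to\mathrm{Ex}^\infty X$.

Next we recall Kan's argument [Ka] that $\mathrm{Ex}^\infty X$ is a Kan complex. The subdivision of a subcomplex of a poset is the poset of its nonempty chains. Let $\Lambda=\Lambda^n_k$. For $S\in P[n]$, put $\varphi(S)=\max S$ if $S$ is a face of $\Lambda$, and $\varphi(S)=k$ otherwise.

The image under $\varphi$ of a chain in $P[n]$ is contained in $S\cup\{k\}$, where $S$ is the largest member of the chain that is a face of $\Lambda$, or $S=\varnothing$ if there is none. So this image is a face of $\Lambda$. Taking images therefore defines a map $\mathrm{sd}^2\Delta^n\to\mathrm{sd}\,\Lambda$ that extends $\mathrm{sd}(\max)\colon\mathrm{sd}^2\Lambda\to\mathrm{sd}\,\Lambda$. By adjunction, for any $Z$, every horn in $\mathrm{Ex}\,Z$ has a filler in $\mathrm{Ex}^2Z$. Every horn in $\mathrm{Ex}^\infty X$ lies in a finite stage, so it has a filler.

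Finally, anodyne maps lie in $\mathcal W$ by (P). By two-out-of-three, $f\in\mathcal W$ if and only if $\mathrm{Ex}^\infty f\in\mathcal W$. By the Yoneda lemma in the homotopy category of Kan complexes, a map between Kan complexes lies in $\mathcal W$ if and only if it is a homotopy equivalence. ∎

## References

[CCHM] C. Cohen, T. Coquand, S. Huber, A. Mörtberg, *Cubical type theory: a constructive interpretation of the univalence axiom*, TYPES 2015, LIPIcs 69 (2018).

[Ci] D.-C. Cisinski, *Les préfaisceaux comme modèles des types d'homotopie*, Astérisque 308 (2006).

[GJ] P. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[GS] N. Gambino, C. Sattler, *The Frobenius condition, right properness, and uniform fibrations*, J. Pure Appl. Algebra 221 (2017).

[GSS] N. Gambino, C. Sattler, K. Szumiło, *The constructive Kan–Quillen model structure: two new proofs*, Quart. J. Math. 73 (2022), 1307–1373.

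[GZ] P. Gabriel, M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.

[He] S. Henry, *A constructive account of the Kan–Quillen model structure and of Kan's $\mathrm{Ex}^\infty$ functor*, arXiv:1905.06160.

[JT1] A. Joyal, M. Tierney, *Notes on simplicial homotopy theory*, CRM Barcelona, 2008.

[JT2] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).

[Ka] D. M. Kan, *On c.s.s. complexes*, Amer. J. Math. 79 (1957).

[Ki] H. Kihara, *Minimal fibrations and the organizing theorem of simplicial homotopy theory*, arXiv:1203.3004.

[KL] K. Kapulkin, P. LeF. Lumsdaine, *The simplicial model of Univalent Foundations (after Voevodsky)*, J. Eur. Math. Soc. 23 (2021).

[Lu] J. Lurie, *Kerodon*, Theorem 3.3.8.1, Tag 00ZS.

[Mo] S. Moss, *Another approach to the Kan–Quillen model structure*, J. Homotopy Relat. Struct. 15 (2020); arXiv:1506.04887.

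[Qu] D. Quillen, *Homotopical Algebra*, Lecture Notes in Math. 43, Springer, 1967.

[Sa] C. Sattler, *The equivalence extension property and model structures*, arXiv:1704.06911.

[St] D. Stevenson, *Stability for inner fibrations revisited*, arXiv:1608.07699.
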